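# Exact Orbifold Correlators and the Noncommutative Three-Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the three-point functions of single-cycle chiral primaries in the $S_N$ orbifolds of $T^4$ and $K3$ exactly in $N$, for general non-extremal spins. On $T^4$ only spherical covering surfaces contribute. On $K3$ there is one further term, from the torus, which we give in closed form. For the basic tower of twist operators, a normal-ordered trace on a non-commutative $S^3$ reproduces the entire $N$ dependence of the $T^4$ answer, and it is the only $SO(4)$ invariant integral that does so, up to scale.

## 1. Introduction

String theory on $AdS_3\times S^3\times M$, with $M=T^4$ or $K3$, is dual to a SCFT whose moduli space contains the orbifold $M^N/S_N$ [1]. The chiral primaries of this theory have bounded spin [2]. Jevicki and Ramgoolam proposed that this exclusion principle reflects a non-commutativity of the bulk with parameter $1/N$ [3,4]. Related arguments, and a different bulk account of the finite $N$ spectrum, are given in [5].

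Jevicki, Mihailescu and Ramgoolam tested the proposal on interactions [6]. They found that a ratio of factorials in the orbifold three-point function also occurs in the cubic coupling on a fuzzy sphere. The comparison was incomplete in three ways. The orbifold result was known only for extremal spins, and its general form was conjectured. The sphere was $S^2$ instead of $S^3$. Finally, the fuzzy sphere produced a second ratio of factorials with no counterpart in the CFT.

The CFT side has since advanced in two directions. Lunin and Mathur computed the contribution of spherical covering surfaces for general spins [7,8], and its large $N$ limit has been matched with string theory [9] and supergravity [10]. The extremal correlators, which form the chiral ring, are known at finite $N$ [11–14]. In particular, Li and Troost showed that covers of genus greater than one do not contribute to the ring [14]. To our knowledge, the higher genus contributions to general non-extremal three-point functions have not been determined.

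We determine them here, using an identity that expresses every three-point function of chiral primary multiplets through the chiral ring. The result is (2.9), or (2.11) for the operators of [6]. It shows that the factor conjectured in [6] is exact on $T^4$. On $K3$ that factor receives a correction, which dominates for spins much larger than $N^{1/4}$ and moves the cutoff by one unit. We then obtain an exact match with a non-commutative $S^3$. The known chiral ring [12–14] is taken as input.

Section 2 contains the CFT calculation. Section 3 sets up the reduction on the ordinary sphere, and section 4 repeats it on the non-commutative one and makes the comparison. The appendices contain a count of permutations and two independent checks of the torus term.

## 2. Exact results from the $S_N$ orbifold

We write $(N)_k=N(N-1)\cdots(N-k+1)$, which vanishes for $k>N$. Bars denote right-movers.

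Consider first any compact unitary $(4,4)$ SCFT with $c=6N$. Its chiral primaries, with $L_0=J^3_0$ and $\bar L_0=\bar J^3_0$, form a finite-dimensional ring [15]. The modes $\sigma=J^+_{-1}$ and $\Lambda=J^-_1$ of the R-current commute with $L_0-J_0^3$, so they act on this ring. They generate an $su(2)$ algebra,

$$[\Lambda,\sigma]=N-2J^3_0, \tag{2.1}$$

and $\sigma$ is multiplication by the ring element $J^+$.

The R-symmetry multiplet of a chiral primary $\phi$ is collected in the field $(e^{yJ_0^-+\bar y\bar J_0^-}\phi)(z,\bar z)$. Symmetry fixes the three-point function of such fields to be a constant times

$$\Big(\frac{y_{12}}{z_{12}}\Big)^{h_1+h_2-h_3}\Big(\frac{y_{23}}{z_{23}}\Big)^{h_2+h_3-h_1}\Big(\frac{y_{13}}{z_{13}}\Big)^{h_1+h_3-h_2}\times(\text{right-movers}).$$

Setting $y=z$ and $\bar y=\bar z$ isolates the constant, and the same holds for two-point functions. We denote the field with this polarization by $\hat\phi(z)$. Such polarizations are a familiar way of isolating protected correlators [16].

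For any local field, $[\Lambda,\phi(z)]=((J_1^-+zJ_0^-)\phi)(z)$. Since $J_1^-$ and $J_0^-$ commute, this exponentiates to

$$\hat\phi(z)=e^{\Lambda+\bar\Lambda}\,\phi'(z)\,e^{-\Lambda-\bar\Lambda},\qquad \phi'=e^{-\Lambda-\bar\Lambda}\phi . \tag{2.2}$$

Here $\phi'$ is again a finite sum of chiral primaries. In a correlator the exponentials between neighbouring fields cancel, and $\Lambda,\bar\Lambda$ annihilate $|0\rangle$. What remains is

$$\langle0|e^{\Lambda+\bar\Lambda}\phi_1'(z_1)\cdots\phi_r'(z_r)|0\rangle .$$

The bra is conjugate to $e^{\sigma+\bar\sigma}|0\rangle$, also a finite sum of chiral primaries. This is therefore a sum of extremal correlators. These are independent of the $z_i$ and are given by the ring product [15], so

$$\langle\hat\phi_1\cdots\hat\phi_r\rangle=\omega(\phi_1'\cdots\phi_r'),\qquad \omega(\phi)=\langle0|e^{\Lambda+\bar\Lambda}|\phi\rangle . \tag{2.3}$$

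Thus the ring determines the non-extremal three-point functions as well.

We now turn to the orbifold. The ring of one copy is $H^*(M,\mathbb C)$. The currents $J^+,\bar J^+$ are classes $s\in H^{2,0}$, $\bar s\in H^{0,2}$, and we normalize $\int s\bar s=1$. Let $\lambda,\bar\lambda$ be the operators $\Lambda,\bar\Lambda$ of one copy, so that $\lambda(s)=1$. The Euler class is $E=\chi s\bar s$, with $\chi=0$ for $T^4$ and $\chi=24$ for $K3$.

The orbifold chiral ring is the algebra constructed in [12, §2]; see [13,14] for the identification. Its elements are $S_N$ invariant sums of terms $\gamma\pi$. Here $\pi\in S_N$, and $\gamma$ assigns a class $\gamma_\rho$ to each cycle $\rho$ of $\pi$, including the fixed points. We need three properties.

(i) If $\gamma_\rho$ has holomorphic degree $p_\rho$, then $2J_0^3=\sum_\rho(|\rho|-1+p_\rho)$.

(ii) An untwisted class on copy $I$ acts by multiplying the class on the cycle that contains $I$.

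(iii) Let $T$ be integration over $M^N$ on the untwisted sector and zero on the other sectors. If $\pi_1\cdots\pi_r=1$, then

$$T(\gamma_1\pi_1\cdots\gamma_r\pi_r)=\prod_B\int E^{g_B}\prod_{i}\prod_{\rho\subset B}\gamma_{i,\rho}, \tag{2.4}$$

with the usual signs for reordering odd classes. The product is over the orbits $B$ of the group generated by the $\pi_i$. Each orbit is a component of the covering surface, with genus given by

$$2-2g_B=2|B|-\sum_i\sum_{\rho\subset B}(|\rho|-1).$$

To apply (2.3) we need $\Lambda$ and $\omega$ in this description. Since $J^+=\sum_Is_I$, property (ii) gives the first of the formulas

$$\sigma=\sum_\rho|\rho|\,s_\rho,\qquad \Lambda=\sum_\rho\frac{\lambda_\rho}{|\rho|}. \tag{2.5}$$

The second expression lowers $J_0^3$ by one. Its commutator with $\sigma$ is $\sum_\rho(1-p_\rho)$, which equals $N-2J_0^3$ by (i). In a finite-dimensional representation of $su(2)$ the lowering operator is determined by the other two generators, so this expression is $\Lambda$.

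Next we show that

$$\omega(\phi)=T(e^{\sigma+\bar\sigma}\phi). \tag{2.6}$$

On $\phi=\sigma^k\bar\sigma^m$ both sides equal $(N)_k(N)_m$, because $\Lambda^k\sigma^k|0\rangle=k!(N)_k|0\rangle$ and $T(\sigma^N\bar\sigma^N)=N!^2$. On the orthogonal complement of these states the left side vanishes by definition. The complement is preserved by $\sigma$ and $\bar\sigma$, while $T$ detects only the unique state of highest charge, $\sigma^N\bar\sigma^N$. Hence the right side vanishes there too.

Combining (2.3)–(2.6) for $\phi_i=\sum\gamma_i\pi_i$ gives

$$\langle\hat\phi_1\cdots\hat\phi_r\rangle=\sum_{\pi_1\cdots\pi_r=1}\ \prod_B\int e^{|B|(s+\bar s)}\,E^{g_B}\prod_i\prod_{\rho\subset B}\big(e^{-(\lambda+\bar\lambda)/|\rho|}\gamma_{i,\rho}\big). \tag{2.7}$$

This holds for arbitrary chiral primaries, including untwisted and multi-cycle ones. Since $E^2=0$, a cover with a component of genus two or more never contributes. On $T^4$ every component must be a sphere.

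For $2\le n\le N$ let $O_n(\gamma)$ be the sum over all $n$-cycles, with the class $\gamma$ on the cycle and $1$ on the fixed points. For three such operators put

$$l_i=n_i-1,\qquad L=\tfrac12(l_1+l_2+l_3),\qquad \alpha_i=L-l_i,\qquad \Pi=\prod_{i=1}^3\alpha_i(\alpha_i+1).$$

Appendix 1 shows that three cycles with product $1$ exist only if the $\alpha_i$ are non-negative integers, which we assume from now on. They then have a single non-trivial orbit, of size $L+1-g$. The numbers of triples with $g=0$ and $g=1$ are

$$(N)_{L+1}\qquad\text{and}\qquad \frac{\Pi}{24}\,(N)_L . \tag{2.8}$$

Each trivial orbit contributes $\int e^{s+\bar s}=1$ to (2.7). With $\gamma_i'=e^{-(\lambda+\bar\lambda)/n_i}\gamma_i$, the exact three-point function is therefore

$$\Big\langle\prod_{i=1}^3\hat O_{n_i}(\gamma_i)\Big\rangle=\int\Big[(N)_{L+1}\,e^{(L+1)(s+\bar s)}+(N)_L\,\frac{\Pi}{24}\,E\Big]\gamma_1'\gamma_2'\gamma_3' . \tag{2.9}$$

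The two-point function comes from the $(N)_n/n$ pairs $(\pi,\pi^{-1})$:

$$\langle\hat O_n(\gamma_1)\hat O_n(\gamma_2)\rangle=\frac{(N)_n}{n}\int e^{n(s+\bar s)}\gamma_1'\gamma_2' . \tag{2.10}$$

The four families studied in [8] are $\gamma=(-ns)^\epsilon(-n\bar s)^{\bar\epsilon}$ with $\epsilon,\bar\epsilon\in\{0,1\}$. For them $\gamma'=e^{-n(\epsilon s+\bar\epsilon\bar s)}$, and (2.9) becomes

$$(N)_{L+1}\Big(L+1-\sum_i\epsilon_in_i\Big)\Big(L+1-\sum_i\bar\epsilon_in_i\Big)+\frac{\chi}{24}\,\Pi\,(N)_L .$$

The first term is the sphere contribution of Lunin and Mathur. The second is the sum of all higher genus contributions.

The operators $O_n^{(0,0)}$ of [6] have $\gamma=1$ and spins $(l/2,l/2)$. Their multiplets are self-conjugate, and (2.10) equals $n(N)_n$. The three-point coefficient of the normalized operators is

$$\boxed{\;C_N=\frac{(L+1)^2\,(N-1)_L+\frac{\chi}{24}\,\Pi\,(N-1)_{L-1}}{\sqrt{N\prod_i n_i\,(N-1)_{l_i}}}\;} \tag{2.11}$$

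For extremal spins one $\alpha_i$ vanishes, so $\Pi=0$ and we recover the formula of [4]. On $T^4$ we have, for all spins,

$$C_N=\frac{(L+1)^2}{\sqrt{Nn_1n_2n_3}}\;R_N,\qquad R_N=\frac{(N-1)_L}{\sqrt{\prod_i(N-1)_{l_i}}}=\frac{\sqrt{\prod_i(N-1-l_i)!}}{\sqrt{(N-1)!}\,(N-1-L)!}. \tag{2.12}$$

Up to a spin-independent normalization, $R_N$ is the factor conjectured in [6].

On $K3$ the torus term has two consequences. First, for equal $l_i=l$ its ratio to the sphere term is

$$\frac{l^3(l+2)^3}{16(3l+2)^2(N-L)}\simeq\frac{l^4}{144N}\qquad(1\ll l\ll N).$$

It becomes important at $l\sim N^{1/4}$, whereas $R_N$ departs from $1$ only at $l\sim N^{1/2}$.

Second, the torus term survives at $L=N$, where $R_N=0$ and every $\alpha_i\ge1$. Both terms in (2.11) are non-negative. Hence $C_N\neq0$ if and only if the spins $l_i/2$ obey the $SU(2)_k$ fusion rules, with $k=N-1$ for $T^4$ and $k=N$ for $K3$.

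By the non-renormalization theorem [17], these coefficients hold away from the orbifold point as well, in a parallel-transported basis of operators.

## 3. Field theory on $AdS_3\times S^3$

Following the strategy of [6], we compare a reduction on the ordinary sphere with the same reduction on a non-commutative one.

Let $\langle P\rangle$ be the average of a polynomial over the unit sphere in $\mathbb R^4$. The harmonics of spin $(l/2,l/2)$ are spanned by $Y=(v\cdot x)^l$ with $v$ a complex null vector. These vectors can be parametrized so that $v_{ij}\equiv v_i\cdot v_j=y_{ij}\bar y_{ij}$. Setting $k=\sum_it_iv_i$ in

$$\langle e^{k\cdot x}\rangle=\sum_{L\geq 0}\frac{(k^2/4)^L}{L!\,(L+1)!}$$

gives

$$\langle Y_1Y_2\rangle=\frac{\delta_{l_1l_2}\,v_{12}^{l_1}}{2^{l_1}n_1},\qquad \langle Y_1Y_2Y_3\rangle=\frac{l_1!\,l_2!\,l_3!\;v_{23}^{\alpha_1}v_{13}^{\alpha_2}v_{12}^{\alpha_3}}{2^L(L+1)!\,\alpha_1!\,\alpha_2!\,\alpha_3!}. \tag{3.1}$$

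Take a real basis $Y_I$ of harmonics with $l\geq1$, and fields $\varphi_I$ on $AdS_3$ dual to operators of dimension $l$. Their $SO(4)$ invariant action to cubic order is

$$S=\int\!\sqrt g\,\Big[\frac12\langle Y_IY_J\rangle\big(\partial\varphi_I\partial\varphi_J+l(l-2)\varphi_I\varphi_J\big)+\frac{G(l_1,l_2,l_3)}{3!\sqrt N}\langle Y_IY_JY_K\rangle\varphi_I\varphi_J\varphi_K\Big], \tag{3.2}$$

where $G$ is independent of $N$. The normalized tree-level three-point coefficient is $GWA/\sqrt N$. The sphere factor $A$ follows from (3.1), and $W$ is the $AdS$ integral of [18]:

$$A=\frac{\sqrt{n_1n_2n_3}\;l_1!\,l_2!\,l_3!}{(L+1)!\,\alpha_1!\,\alpha_2!\,\alpha_3!},\qquad W\propto\Gamma(L-1)\prod_i\frac{\Gamma(\alpha_i)}{\Gamma(l_i)}. \tag{3.3}$$

We fix $G$ by the large $N$ limit of (2.11):

$$GWA=\frac{(L+1)^2}{\sqrt{n_1n_2n_3}},\qquad G\propto\frac{\alpha_1\alpha_2\alpha_3\,(L-1)L(L+1)^3}{\prod_il_i(l_i+1)}. \tag{3.4}$$

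For extremal spins the zeros of $G$ cancel the poles of $W$, and the product is defined as usual by continuation in the $l_i$. The non-extremal large $N$ coefficients agree with supergravity after a linear redefinition of fields [10]. From here on $G$ and $W$ are held fixed, and only the integral over the sphere is changed.

## 4. Field theory on non-commutative $AdS_3\times S^3$

Write $\mathbb R^4=\mathbb C^2$ with coordinates $w_1,w_2$, and replace $w_\beta,\bar w_\beta$ by oscillators with $[a_\beta,a^\dagger_{\beta'}]=\delta_{\beta\beta'}$. The sphere is the constraint

$$a_1^\dagger a_1+a_2^\dagger a_2=N-1, \tag{4.1}$$

whose solutions form an $N$-dimensional space $\mathcal F_N$. The bilinears $X^i=\frac12a^\dagger\tau^ia$, with $\tau^i$ the Pauli matrices, generate the fuzzy $S^2$ of $N\times N$ matrices [19] used in [6]. Keeping the oscillators themselves gives the known fuzzy version of the Hopf fibration $S^3\to S^2$ [20].

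A harmonic polynomial has no ordering ambiguity, since normal, symmetric and antinormal orderings differ by powers of the Laplacian. A product of harmonics does require a choice. We choose normal ordering and define the integral by

$$\langle P\rangle_N=\frac1N\,{\rm Tr}_{\mathcal F_N}:\!P(a,a^\dagger)\!:\;, \tag{4.2}$$

where the trace is the sum of diagonal matrix elements in $\mathcal F_N$.

Both $\langle P\rangle_N$ and $\langle P\rangle$ vanish on monomials that are not of the form $P=|w_1|^{2m_1}|w_2|^{2m_2}$. For these, with $L=m_1+m_2$, we have $\langle P\rangle=m_1!\,m_2!/(L+1)!$. Vandermonde's identity gives

$$\langle P\rangle_N=\frac1N\sum_{k_1+k_2=N-1}(k_1)_{m_1}(k_2)_{m_2}=\frac{m_1!\,m_2!}{N}\binom{N}{L+1}.$$

Hence for every homogeneous polynomial of degree $2L$,

$$\langle P\rangle_N=(N-1)_L\,\langle P\rangle . \tag{4.3}$$

The integral is thus invariant under the full $SO(4)$, although the commutation relations preserve only $U(2)$.

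Now replace $\langle\cdots\rangle$ by $\langle\cdots\rangle_N$ in (3.2). The kinetic terms are multiplied by $(N-1)_l$ and the vertices by $(N-1)_L$. Modes with $l\ge N$ drop out of the action. The remaining modes have positive kinetic terms and correspond exactly to the twists $n\le N$. Normalizing them replaces $A$ by $AR_N$, so (3.4) and (2.12) give

$$\boxed{\;C_N^{\rm fuzzy}=\frac{(L+1)^2}{\sqrt{Nn_1n_2n_3}}\,R_N=C_N\big|_{T^4}\;} \tag{4.4}$$

for every $N$ and all spins. Nothing has been adjusted apart from the large $N$ coupling.

The $K3$ term corresponds to a single Wick contraction in the vertex. The contraction operator is $D=\sum_\beta\partial_{w_\beta}\partial_{\bar w_\beta}$. On the monomials above $\langle DP\rangle=L(L+1)\langle P\rangle$, so

$$\langle DP\rangle_N=L(L+1)\,(N-1)_{L-1}\,\langle P\rangle .$$

The full result (2.11) is therefore obtained from the vertex

$$\big\langle(1+\kappa D)\,Y_IY_JY_K\big\rangle_N,\qquad \kappa=\frac{\chi}{24}\,\frac{\Pi}{L(L+1)^3}. \tag{4.5}$$

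The value of $\kappa$ is read off from the CFT. The content of (4.5) is that $\kappa$ is independent of $N$ and that no higher power of $D$ is needed.

The CFT also forces the choice (4.2). Suppose that in (3.2) we use any $SO(4)$ invariant linear functional on polynomials, equal to $1$ on the constant $1$. The only invariant polynomials are those in $|x|^2$, so in degree $2L$ the functional equals $\mu_L\langle P\rangle$ for some number $\mu_L$. Agreement with (2.11) for the extremal spins $(1,l,l+1)$ requires

$$\frac{\mu_{l+1}}{\mu_1\mu_l}=\frac{N-1-l}{N-1},\qquad 1\le l\le N-2 .$$

The absence of modes with $l\ge N$ requires $\mu_l=0$ for those $l$. Hence

$$\mu_L=\theta^L\,(N-1)_L, \tag{4.6}$$

and the constant $\theta$ is removed by rescaling $x$. These extremal correlators therefore determine the integral. All the non-extremal ones are then tests of it, and on $T^4$ every one is satisfied.

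This integral cannot come from a classical sphere with a fluctuating radius, or from any probability measure on commutative $\mathbb R^4$. By (4.6) the variance of $|x|^2$ is negative:

$$\mu_2-\mu_1^2=-\frac{\mu_1^2}{N-1}. \tag{4.7}$$

This is the criterion used in quantum optics to recognize non-classical light [21].

We can also identify the mismatch in [6]. The fuzzy $S^2$ factor found there is, up to a power of the radius,

$$\frac{(N+L)!}{N\,(N-1-L)!}=(N-1)_L\cdot\frac{(N+L)!}{N!}.$$

The first factor is (4.3). The second, unwanted one is what (4.2) gives with antinormal ordering.

No $N$-independent reordering of the matrices $X^i$ removes the discrepancy at tree level. The normalized trace of a word in the $X^i$ equals that of its $SU(2)$ average, which is a polynomial in the Casimir $(N^2-1)/4$. At fixed spins, the normalized coupling is then its commutative value times $1+O(N^{-2})$. For extremal spins $l_3=l_1+l_2$ the CFT instead gives

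$$R_N=1-\frac{l_1l_2}{2N}+O(N^{-2}).$$

The $1/N$ term depends on the spins, so it cannot be absorbed in an overall coupling or in a constant shift of the matrix size. Normal ordering avoids this obstruction because it involves the number operator (4.1), which is not a polynomial in the $X^i$.

The agreement of one factor found in [6] has thus become an equality of three-point functions. Its scope is that of an effective action for the tower $O_n^{(0,0)}$, with $AdS_3$ undeformed. We have shown that the CFT selects (4.2) within the class of actions (3.2), but we have not derived (4.2) or $\kappa$ from string theory. The CFT results (2.7)–(2.11) do not depend on this bulk interpretation.

## Appendix 1

We derive (2.8). Counting products of cycles is a classical problem [22], and the case needed here has a short proof.

Let $\pi_1\pi_2\pi_3=1$, where $\pi_i$ is a cycle of length $n_i\ge2$, and let $B$ be the union of the supports. A point fixed by two of the $\pi_i$ is fixed by the third, so each point of $B$ is moved by at least two. Every orbit in $B$ thus contains at least two of the three supports, and $B$ is a single orbit. The genus formula gives $|B|=L+1-g$.

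Let $F_i\subset B$ be the set of points fixed by $\pi_i$. These sets are disjoint and have sizes $|B|-n_i=\alpha_i-g$. In particular the $\alpha_i$ are non-negative integers. Since $\sum_i\alpha_i=L$, the set $K$ of points moved by all three cycles has $2g+1$ elements.

Take $x\in F_3$ and put $u=\pi_2(x)$. Then $\pi_1(u)=x$, so $u\in F_3\cup K$. Since $\pi_2$ is a single cycle containing $K$, the set $F_3$ splits into $2g+1$ possibly empty chains, one for each point of $K$. The cycle $\pi_2$ runs along the chain into that point, and $\pi_1$ runs out of it in the reverse order.

With $\tau=(x\,u)$, the replacement

$$(\pi_1,\pi_2)\to(\pi_1\tau,\ \tau\pi_2)$$

deletes $x$ from both cycles and preserves their product. Conversely, it inserts a new point $x$ next to any point $u$ common to both cycles. The same statements hold cyclically for $F_1$ and $F_2$.

A triple of genus $g$ is therefore equivalent to three full cycles on $K$ with product $1$, together with $2g+1$ ordered chains for each $F_i$. Let $h_g$ be the number of such triples of full cycles on a given $K$. There are $\binom{N}{2g+1}$ choices of $K$ and $\binom{\alpha_i+g}{2g}$ choices of chain lengths for $F_i$. The chains can be filled in $(N-2g-1)_{L-3g}$ ways. The total is

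$$(N)_{L+1-g}\,\frac{h_g}{(2g+1)!}\prod_{i=1}^3\binom{\alpha_i+g}{2g}.$$

Clearly $h_0=1$. Three 3-cycles in $S_3$ have product $1$ exactly when they are equal, so $h_1=2$. This gives (2.8).

## Appendix 2

We check the torus term in two ways. The first uses the covering space method [7,8] and makes no use of the chiral ring.

For $N=n_i=3$ the only cover is a torus, and (2.11) gives $C_3=\chi/(27\sqrt2)$. The normalized operator is the sum of two twist fields divided by $\sqrt2$. Three identical unit-normalized twist fields should therefore have coefficient $\chi/27$.

Each of these fields is $J^+_{-1/3}\bar J^+_{-1/3}$ acting on the bare twist. Place them at the cube roots of unity, with $z_1=1$. The cover is $u^3=z^3-1$, with flat coordinate $dt=dz/u^2$. Near the branch points $z-z_i\simeq b_i(t-t_i)^3$ with $|b_i|=1/3$. The three poles of $z(t)$ have residues $r_j$ of modulus $1$. For a seed with $c=6$ the conformal anomaly gives

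$$\Big|\prod_in_i^{-(n_i+1)}\,b_i^{-(n_i-1)/n_i}\prod_jr_j^{-2}\Big|^{c/12}=3^{-5}.$$

The normalization on a flat torus is fixed by the case of four twist-two fields, where the same expression gives the standard factor $|2^8x(1-x)|^{-c/12}$. The spin structure on the cover is $\mathbb Z_3$ invariant, hence odd, so the partition function is the Witten index $\chi$.

Each fractional mode lifts to $b_i^{-1/3}$ times a current at $t_i$. On the plane, the three-point function of level one currents is $2y_{12}y_{23}y_{13}/(t_{12}t_{23}t_{13})$. On the torus, the poles and antisymmetry fix the replacement

$$\frac1{t_{12}t_{23}t_{13}}\ \to\ \big(\zeta(t_{12})+\zeta(t_{23})+\zeta(t_{31})\big)\big(Z\wp(t_{23})+Z'\big)+\tfrac12Z\wp'(t_{23}).$$

Here $\wp,\zeta$ are the Weierstrass functions, $Z$ is the correlator without left-moving currents, and $Z'$ is the constant term in their two-point function.

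On our curve $\wp(t-t_1)=u/(3(z-1))$, so $\wp(t_{ij})=0$ and $|\wp'(t_{ij})|=3^{-3/2}$. The square of the sum of $\zeta$ functions equals $\wp(t_{12})+\wp(t_{23})+\wp(t_{31})=0$, so $Z'$ drops out. Each chirality then contributes

$$\prod_i|b_i|^{-1/3}\cdot2\cdot\tfrac12|\wp'|=3^{-1/2}.$$

Multiplying by $|z_{12}z_{23}z_{13}|^2=27$ to remove the position dependence, we find a coefficient of modulus $27\cdot3^{-5}\cdot3^{-1}\chi=\chi/27$, as predicted.

The second check tests the sign of torus contributions in (2.7). On $K3$, the 21 chiral primaries of weight $(\frac12,\frac12)$ form a vector of the holonomy group $SO(21)$ of the moduli space, and the ring is covariantly constant [17]. By (2.3), the ratio $\langle\hat\phi^4\rangle/\langle\hat\phi^2\rangle^2$ must be the same for all of them.

For an untwisted operator $\sum_I\gamma_I$ with $\gamma\in H^{1,1}$, each copy must carry zero or two insertions, and the ratio is $3(N-1)/N$.

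For $O_2(1)$ the two-point function is $2(N)_2$. Quadruples of transpositions with product $1$ move four, three or two points. Their numbers are $\frac34(N)_4$, $4(N)_3$ and $\frac12(N)_2$, and their weights in (2.7) are $16$, $9$ and $\chi$. The ratio is

$$\frac{12(N)_4+36(N)_3+\frac\chi2(N)_2}{4\,(N)_2^2}=\frac{3N(N-2)+\chi/8}{N(N-1)} .$$

This equals $3(N-1)/N$ precisely when $\chi=24$.
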